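\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\n}{{\underline n}}
\newcommand{\Fil}{\mathrm{fil}}
\newcommand{\bk}{\mathrm{bk}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the cohomological description\\ of Kato's ramification filtration}
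\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the complement of a simple normal crossing divisor in a regular $F$-finite scheme of characteristic $p>0$. A theorem of Majumder identifies each step of Kato's ramification filtration on $H^{q+1}(U,\Z/p^m(q))$ with the first hypercohomology group of a two term complex of de Rham-Witt sheaves with poles. We give a short proof of this theorem, for the same complex and in the same generality. Two inductions on the length show that the maps $F$ and $F^{m-1}d$ are strict for the pole filtration. The local and the global theorem are then deduced for all $m$ and $q$ at once. The proof needs no completions, logarithmic geometry or local cohomology, and it uses only the definition of Kato's filtration.
\end{abstract}

\section*{Notations}

Rings and schemes are Noetherian and of characteristic $p>0$, and cohomology is \'etale cohomology. $F$-finite means that the absolute Frobenius is finite. The letters $m$ and $q$ stand for integers $m\ge1$ and $q\ge0$. Forms of negative degree or of length zero are zero.

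Tuples $\n=(n_1,\dots,n_r)$ have non-negative integer entries and are ordered componentwise. We put $\n/p^i=(\lfloor n_1/p^i\rfloor,\dots,\lfloor n_r/p^i\rfloor)$ and define $D/p^i$ in the same way for an effective divisor $D$. For a scheme or a ring $Y$ we put
\[
H^{q+1}_m(Y)=H^{q+1}(Y,\Z/p^m(q))=H^1(Y,W_m\Omega^q_{Y,\log}),\qquad
H^{q+1}(Y)=H^{q+1}(Y,\Q/\Z(q)).
\]
The $p$-primary part of $H^{q+1}(Y)$ is $\varinjlim_m H^{q+1}_m(Y)$.

\section*{Introduction}

\subsection*{Ramification theory}

For a Henselian discrete valuation field $K$, Kato \cite{Kato} measures the wild ramification of classes in $H^{q+1}(K)$ by a filtration $\Fil^{\bk}_nH^{q+1}(K)$, $n\ge0$ (see Definition~\ref{defn:Kato}). For $q=0$ these classes are characters of the Galois group, and for $q=1$ they are Brauer classes.

Let $X$ be a regular $F$-finite scheme, $E$ a simple normal crossing divisor with irreducible components $E_1,\dots,E_r$, and $j\colon U\hookrightarrow X$ the complement of $E$. Let $\eta_i$ be the generic point of $E_i$ and $K_i$ the fraction field of $\sO^h_{X,\eta_i}$. For $D=\sum n_iE_i$ with all $n_i\ge0$, put
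\[
\Fil^{\log}_DH^{q+1}_m(U)=\{\chi\in H^{q+1}_m(U):\ \chi|_{K_i}\in\Fil^{\bk}_{n_i}H^{q+1}(K_i)\text{ for all }i\}.
\]
For $q=0$ and smooth varieties over a perfect field, Kerz and Saito \cite{KS} expressed this group as the hypercohomology of a complex on $X$. Majumder \cite{Maj} did so in general. He defined subsheaves $\Fil_DW_m\Omega^q_U\subset j_*W_m\Omega^q_U$ (see Definition~\ref{defn:fil}) and the complex, in degrees $0$ and $1$,
\[
W_m\sF^{q,\bullet}_D=\Bigl[Z_1\Fil_DW_m\Omega^q_U\xrightarrow{\,1-C\,}\Fil_DW_m\Omega^q_U\Bigr],
\]
where $C$ is the Cartier operator. The purpose of this paper is to give a short proof of his main theorem, including the fact that this complex is well defined.

\begin{mainthm}[{\cite[\S5.2]{Maj}; also \cite[Thm.~1.3]{KM}}]\label{thm:global}
Restriction to $U$ induces an isomorphism
\[
\HH^1(X,W_m\sF^{q,\bullet}_D)\xrightarrow{\ \cong\ }\Fil^{\log}_DH^{q+1}_m(U).
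\]
\end{mainthm}

We also prove the local theorem on which it depends.

\begin{mainthm}[{\cite[\S5.1]{Maj}}]\label{thm:local}
Let $A$ be an $F$-finite Henselian discrete valuation ring with fraction field $K$, and let $n\ge0$. Then the boundary map $\delta\colon W_m\Omega^q_K\to H^{q+1}(K)$ induces an isomorphism from
\[
\Fil_nW_m\Omega^q_K\big/(1-C)Z_1\Fil_nW_m\Omega^q_K
\]
onto the $p^m$-torsion subgroup of $\Fil^{\bk}_nH^{q+1}(K)$.
\end{mainthm}

\subsection*{Filtered de Rham-Witt complex}

The proof in \cite{Maj} begins with a structure theory for $\Fil_DW_m\Omega^q_U$, whose central result computes the kernel of the restriction $R$ from length $m$ to length $m-1$. This uses the log de Rham-Witt complex, the Geisser-Hesselholt decomposition over a power series ring \cite{GH}, and descent from complete local rings. The local theorem is then obtained from \cite[Thm.~3.2]{Kato} and the graded pieces computed in its proof. The global theorem needs in addition a local cohomology computation at points of codimension two. The later paper of Krishna and Majumder \cite{KM} also passes through this structure theory.

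We work at the other end of the $V$-filtration and compute only the kernel of $R^{m-1}$, the restriction to length one. This is easy, because the target is a free module whose basis lifts (Lemma~\ref{lem:kernel}). Two short inductions then give the equalities
\begin{align*}
F(W_{m+1}\Omega^q)\cap\Fil_DW_m\Omega^q&=F(\Fil_DW_{m+1}\Omega^q),\\
F^{m-1}d(W_m\Omega^q)\cap\Fil_D\Omega^{q+1}&=F^{m-1}d(\Fil_DW_m\Omega^q)
\end{align*}
on stalks (Proposition~\ref{prop:strict}). They imply the following criterion: the pole order of a form $\omega$ can be lowered by one, without changing its cohomology class, exactly when the ordinary differential form $F^{m-1}d\omega$ already has the lower pole order (Corollary~\ref{cor:key}). Theorem~\ref{thm:local} follows because Kato's symbol detects the leading term of $F^{m-1}d\omega$. Theorem~\ref{thm:global} follows because this leading term is a section of a vector bundle on some $E_i$, and so vanishes as soon as it vanishes at $\eta_i$.

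\subsection*{Relation with earlier work}

The definitions and the two theorems are Majumder's. The two equalities above can also be found in \cite[Ch.~4]{Maj}, as consequences of the structure theory. Our contribution is their direct proof, and the deduction of both theorems from them.

The map $F^{m-1}d$ is, up to sign, Kato's refined Swan conductor, and its relation with symbols (Lemma~\ref{lem:symbol}) goes back to \cite{Kato}. For $q=0$, it was studied on sheaves of Witt vectors by Yatagawa \cite{Yat}, and on $\Fil_n/\Fil_{\lfloor n/p\rfloor}$ by Kato, Leal and Saito \cite{KLS}. In \cite{KM} a global refined Swan conductor is derived from Theorem~\ref{thm:global}; we argue in the opposite direction. The device of changing $D$ by one component at a time is used for $q=0$ and $m=1$ in \cite{KS}. Generators like those in Lemma~\ref{lem:gen} appear in \cite{Maj} and in the work of Ren and R\"ulling \cite{RR}. We do not reprove the finer structure results of \cite{Maj,KM} or their applications.

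\subsection*{Organization of the paper}

Section~\ref{sec:prelim} states the classical results that we use; none of them involves a pole or ramification filtration. Section~\ref{sec:fil} treats the filtered de Rham-Witt complex, and Section~\ref{sec:Cartier} proves the criterion described above. The two theorems are proved in Section~\ref{sec:Kato}.

\section{Preliminaries}\label{sec:prelim}

\subsection{de Rham-Witt complex}

Let $S$ be a regular $F$-finite ring and $W_m\Omega^\bullet_S$ its de Rham-Witt complex \cite{Ill}. The operators $F$ and $R$ are ring homomorphisms, $R$ commutes with $F$, $V$ and $d$, and
\begin{gather*}
FV=VF=p,\qquad FdV=d,\qquad dF=pFd,\qquad Vd=pdV,\\
V(F(\alpha)\beta)=\alpha V(\beta),\qquad F[a]=[a^p],\qquad Fd[a]=[a]^{p-1}d[a].
\end{gather*}
We write $\varphi$ for the endomorphism of $W_m(S)$ induced by the Frobenius of $S$, and $\dlog u=[u]^{-1}d[u]$ for $u\in S^\times$. The letter $\lambda$ always denotes a product $\dlog u_1\cdots\dlog u_s$ with $s\ge0$, taken in whichever length is required. Thus
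\[
d\lambda=0,\qquad F\lambda=R\lambda=\lambda,\qquad V(\omega\lambda)=V(\omega)\lambda .
\]

We use the following standard facts. For (1)--(3) in the smooth case see \cite[Ch.~I]{Ill} and \cite[\S4]{Kato-dual}. They pass to regular rings by Popescu's theorem; see \cite[\S2]{Shiho}. Item (4) is \cite[Cor.~2.8]{BK}.

\begin{prop}\label{prop:classical}\leavevmode
\begin{enumerate}
\item The kernel of $R^{m-1}\colon W_m\Omega^q_S\to\Omega^q_S$ is $VW_{m-1}\Omega^q_S+dVW_{m-1}\Omega^{q-1}_S$.
\item The group $Z_1W_m\Omega^q_S:=F(W_{m+1}\Omega^q_S)$ is the kernel of $F^{m-1}d\colon W_m\Omega^q_S\to\Omega^{q+1}_S$. There is a unique map $C\colon Z_1W_m\Omega^q_S\to W_m\Omega^q_S$ with $CF=R$.
\item The functors $W_m\Omega^q$ and $Z_1W_m\Omega^q$ commute with filtered colimits. They define quasi-coherent \'etale sheaves over $W_m\sO$ and $W_{m+1}\sO$ respectively, and so have no higher cohomology on affine schemes. There are exact sequences of \'etale sheaves
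\begin{gather}
0\to W_m\Omega^q_{\log}\to Z_1W_m\Omega^q\xrightarrow{1-C}W_m\Omega^q\to0,\label{eqn:AS}\\
0\to W_m\Omega^q_{\log}\xrightarrow{\underline p^{\,l}}W_{m+l}\Omega^q_{\log}\xrightarrow{R^m}W_l\Omega^q_{\log}\to0,\label{eqn:pR}
\end{gather}
where $\underline p$ is defined by $\underline pR=p$.
\item If $S$ is a field, then $H^0(S,W_m\Omega^q_{\log})$ is generated by the forms $\lambda$ of degree $q$.
\end{enumerate}
\end{prop}

By (3), the boundary map $\delta\colon W_m\Omega^q_S\to H^{q+1}_m(S)$ of \eqref{eqn:AS} is surjective, with kernel $(1-C)Z_1W_m\Omega^q_S$. We also write $\delta$ for its composite with $H^{q+1}_m(S)\to H^{q+1}(S)$.

\begin{lem}\label{lem:delta}\leavevmode
\begin{enumerate}
\item We have $\delta F=\delta R$ and $\delta d=0$. With $\Q/\Z$-coefficients we also have $\delta V=\delta$ and $\delta(\dlog u\cdot\omega)=\pm\{\delta\omega,u\}$, where $\{-,u\}$ is the cup product with the class of $u\in S^\times$.
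\item If $S$ is a field, then $H^{q+1}_m(S)$ maps isomorphically onto the $p^m$-torsion of $H^{q+1}(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first identity holds because $F-R=(1-C)F$. It gives $\delta d=\delta FdV=\delta d\circ VR$, and hence $\delta d=0$ because $(VR)^m=0$. The map $V$ and multiplication by $\dlog u$ commute with $F$ and $R$. They therefore define morphisms between the sequences \eqref{eqn:AS}. As $V=\underline p$ on logarithmic forms, this gives the other two identities.

(2) By Proposition~\ref{prop:classical}(4), the sequence \eqref{eqn:pR} is exact on global sections. Hence $0\to H^{q+1}_m(S)\to H^{q+1}_{m+l}(S)\to H^{q+1}_l(S)$ is exact for all $m,l$. In particular the transition maps are injective, so $p^m=\underline p^{\,m}R^m$ and $R^m$ have the same kernel on $H^{q+1}_{m+l}(S)$.
\end{proof}

\subsection{Local coordinates}\label{sec:coord}

Until the end of Section~\ref{sec:Cartier}, $A$ is a regular local $F$-finite ring, $x_1,\dots,x_r$ is part of a regular system of parameters ($r\ge0$), and $K=A[1/(x_1\cdots x_r)]$. Then $K^\times=A^\times\times x_1^{\Z}\times\dots\times x_r^{\Z}$. We write $x^{-\n}=\prod_i x_i^{-n_i}$.

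Choose units $x_{r+1},\dots,x_\nu$ such that $x_1,\dots,x_\nu$ is a $p$-basis of $A$. This means that the monomials $x^\alpha$ with $0\le\alpha_i<p$ form a basis of $A$ over $A^p$. One may take the elements $1+t$, with $t$ running through the remaining parameters, together with lifts of a $p$-basis of the residue field. Indeed, $A$ is finite free over $A^p$ by \cite{Kunz}, and the resulting monomials form a basis modulo the maximal ideal of $A^p$. A $p$-basis remains one in any ind-\'etale extension.

The $dx_i$ form a basis of $\Omega^1_A$. Put $e_i=\dlog x_i$, and $e_I=e_{i_1}\cdots e_{i_q}$ for $I=\{i_1<\dots<i_q\}$. In length one, the $e_I$ with $|I|=q$ form a basis of $\Omega^q_K$ over $K$.

\section{The filtered de Rham-Witt complex}\label{sec:fil}

\subsection{Definition and properties}

Let $W_m\Omega^\bullet_A(\log)$ be the subring of $W_m\Omega^\bullet_K$ generated by the image of $W_m\Omega^\bullet_A$ and by $e_1,\dots,e_r$. It is stable under $d$ and contains $\dlog u$ for every $u\in K^\times$.

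\begin{defn}[\cite{Bry}, {\cite[Ch.~2]{Maj}}]\label{defn:fil}
We put
\begin{align*}
\Fil_\n W_m(K)&=\Bigl\{\textstyle\sum_{i=0}^{m-1}V^i[a_i]:\ a_i^{p^{m-1-i}}\in x^{-\n}A\text{ for all }i\Bigr\},\\
\Fil_\n W_m\Omega^q_K&=\Fil_\n W_m(K)\cdot W_m\Omega^q_A(\log)+d(\Fil_\n W_m(K))\cdot W_m\Omega^{q-1}_A(\log),\\
Z_1\Fil_\n W_m\Omega^q_K&=\Fil_\n W_m\Omega^q_K\cap Z_1W_m\Omega^q_K .
\end{align*}
For $(X,E,D)$ as in the introduction, the same formulas, with $\sO_X(D)$ in place of $x^{-\n}A$, define the subsheaves $Z_1\Fil_DW_m\Omega^q_U\subset\Fil_DW_m\Omega^q_U\subset j_*W_m\Omega^q_U$ on the small \'etale site of $X$.
\end{defn}

At a geometric point $\bar x$, these three sheaves have stalks $Z_1\Fil_\n W_m\Omega^q_K\subset\Fil_\n W_m\Omega^q_K\subset W_m\Omega^q_K$. Here $A=\sO^{sh}_{X,\bar x}$, and the $x_i$ and $n_i$ are the equations and the multiplicities in $D$ of the components of $E$ through $\bar x$.

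For $w=\sum V^i[a_i]$ we have $[x^{\n}]\varphi^{m-1}(w)=\sum V^i[(x^\n a_i^{p^{m-1-i}})^{p^i}]$. Since $A$ is normal, $w$ lies in $\Fil_\n W_m(K)$ if and only if $[x^\n]\varphi^{m-1}(w)\in W_m(A)$ (cf.\ \cite{Koi}). In particular, $\Fil_\n W_m(K)$ is a $W_m(A)$-module.

\begin{lem}\label{lem:gen}\leavevmode
\begin{enumerate}
\item The group $\Fil_\n W_m\Omega^\bullet_K$ is generated by the forms
\begin{equation}\label{eqn:gen}
V^i[a]\,\lambda\quad\text{and}\quad dV^i[a]\,\lambda\qquad(0\le i<m,\ \ a\in K^\times,\ \ a^{p^{m-1-i}}\in x^{-\n}A).
\end{equation}
\item We have $\Fil_\n\Omega^q_K=\bigoplus_{|I|=q}x^{-\n}A\,e_I$ and $\bigcup_\n\Fil_\n W_m\Omega^q_K=W_m\Omega^q_K$.
\item The operators $d$, $F$, $V$ preserve $\Fil_\n$, and $R(\Fil_\n W_{m+1}\Omega^q_K)=\Fil_{\n/p}W_m\Omega^q_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A local ring is additively generated by its units. Looking at the graded pieces of the $V$-filtration, we see that the elements $V^i[a]$ in \eqref{eqn:gen} generate $\Fil_\n W_m(K)$. Likewise, the elements $V^l[u]$ with $u\in A^\times$ generate $W_m(A)$.

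Let $G\subset\Fil_\n W_m\Omega^\bullet_K$ be the group generated by \eqref{eqn:gen}. It contains $\Fil_\n W_m(K)$ and is stable under $d$ and under multiplication by the $e_i$. It suffices to show that $G$ is a $W_m(A)$-module, since the Leibniz rule then makes it a $W_m\Omega^\bullet_A(\log)$-module. The only point to check is that $V^l[u]\,dV^i[a]\in G$. If $l\ge i$, this form equals
\[
V^l([u]F^{l-i}d[a])=V^l[ua^{p^{l-i}}]\dlog a\in G .
\]
If $l<i$, the Leibniz rule and the same computation show that it equals
\[
d(V^l[u]\,V^i[a])-V^i[au^{p^{i-l}}]\dlog u\in G .
\]

(2) The first claim follows from (1), as $da=a\dlog a$ and $\dlog u\in\bigoplus_iAe_i$ for $u\in K^\times$. The union contains $W_m(K)\cdot W_m\Omega^q_A$, which is $W_m\Omega^q_K$ by quasi-coherence.

(3) We apply the operators to \eqref{eqn:gen}. The case of $d$ is clear. The operator $V$ sends the two generators to $V^{i+1}[a]\lambda$ and $p\,dV^{i+1}[a]\lambda$. For $i\ge1$, the operator $F$ sends them to $pV^{i-1}[a]\lambda$ and $dV^{i-1}[a]\lambda$. For $i=0$, both generators have the shape $[a]\lambda$, because $d[a]=[a]\dlog a$, and $F([a]\lambda)=[a^p]\lambda$. All these images lie in $\Fil_\n$. The claim for $R$ holds because, for $i<m$, the conditions $a^{p^{m-i}}\in x^{-\n}A$ and $a^{p^{m-1-i}}\in x^{-(\n/p)}A$ are equivalent.
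\end{proof}

\subsection{Restriction to length one}

\begin{lem}\label{lem:kernel}
Let $m\ge2$, and let $\omega\in\Fil_\n W_m\Omega^q_K$ satisfy $R^{m-1}\omega=0$. Then
\[
\omega\in V(\Fil_\n W_{m-1}\Omega^q_K)+dV(\Fil_\n W_{m-1}\Omega^{q-1}_K).
\]
\end{lem}

\begin{proof}
Put $M=V(\Fil_\n W_{m-1}\Omega^\bullet_K)+dV(\Fil_\n W_{m-1}\Omega^\bullet_K)$. This group is killed by $R^{m-1}$, is stable under multiplication by the $e_i$, and contains the generators \eqref{eqn:gen} with $i\ge1$. The generators with $i=0$ are sums of terms $[t]\,\theta\,e_J$, where $t=x^{-(\n/p^{m-1})}$ and $\theta\in W_m\Omega^\bullet_A$.

Expand $R^{m-1}\theta\in\Omega^\bullet_A$ in products of the $dx_i$, and lift $dx_i$ to $d[x_i]=[x_i]e_i$. Proposition~\ref{prop:classical}(1) for the ring $A$ then gives
\[
\theta=\sum_Iv_Ie_I+V\alpha+dV\beta,\qquad v_I\in W_m(A),\quad\alpha,\beta\in W_{m-1}\Omega^\bullet_A .
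\]
Since $[t^p]\in\Fil_\n W_{m-1}(K)$, the forms
\[
[t]V\alpha=V([t^p]\alpha),\qquad[t]\,dV\beta=dV([t^p]\beta)-V([t^p]\dlog t\cdot\beta)
\]
lie in $M$. Hence $\omega\equiv\sum_Iw_Ie_I\pmod M$ with $w_I\in[t]W_m(A)\subset\Fil_\n W_m(K)$. Now apply $R^{m-1}$. The $e_I$ are linearly independent in $\Omega^q_K$, so $R^{m-1}w_I=0$ for all $I$. Thus $w_I\in V(\Fil_\n W_{m-1}(K))$, and $\omega\in M$.
\end{proof}

\section{Cartier homomorphism}\label{sec:Cartier}

In length one we use the usual proof of Cartier's theorem (cf.\ \cite[Thm.~7.2]{Katz}).

\begin{lem}\label{lem:Cartier}
Every closed form $\omega\in\Fil_\n\Omega^q_K$ can be written as
\[
\omega=\sum_Ib_I^pe_I+d\gamma,\qquad b_I\in x^{-(\n/p)}A,\quad\gamma\in\Fil_\n\Omega^{q-1}_K .
\]
Moreover, $\omega\in F(\Fil_\n W_2\Omega^q_K)$ and $C\omega=\sum_Ib_Ie_I$.
\end{lem}

\begin{proof}
Put $n_i=0$ for $i>r$. The complex $\Fil_\n\Omega^\bullet_K$ is the direct sum of the subcomplexes $\bigoplus_IA^px^\alpha e_I$, where $-n_i\le\alpha_i<p-n_i$ for all $i$. On the summand indexed by $\alpha$, the differential is multiplication by $\sum_i\alpha_ie_i$. This summand is acyclic unless $p$ divides every $\alpha_i$. The only such index is $\alpha=-p(\n/p)$, and there the differential is zero. This gives the expression for $\omega$. The other claims follow from $\omega=F(\sum_I[b_I]e_I+dV\gamma)$ and $CF=R$.
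\end{proof}

\begin{prop}\label{prop:strict}\leavevmode
\begin{enumerate}
\item We have $Z_1\Fil_\n W_m\Omega^q_K=F(\Fil_\n W_{m+1}\Omega^q_K)$. Hence $C(Z_1\Fil_\n W_m\Omega^q_K)=\Fil_{\n/p}W_m\Omega^q_K$.
\item We have $F^{m-1}d(W_m\Omega^q_K)\cap\Fil_\n\Omega^{q+1}_K=F^{m-1}d(\Fil_\n W_m\Omega^q_K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:gen}(3) gives the inclusions $\supset$, and shows that the second claim of (1) follows from the first. We prove the inclusions $\subset$ by induction on $m$, for all $\n$ simultaneously.

(1) The case $m=1$ is Lemma~\ref{lem:Cartier}. Let $m\ge2$ and $\omega\in Z_1\Fil_\n W_m\Omega^q_K$. Then $R^{m-1}\omega$ lies in
\[
Z_1\Fil_{\n/p^{m-1}}\Omega^q_K=F(\Fil_{\n/p^{m-1}}W_2\Omega^q_K)=R^{m-1}F(\Fil_\n W_{m+1}\Omega^q_K).
\]
By Lemma~\ref{lem:kernel} we can therefore write $\omega=F\xi+V\alpha+dV\beta$ with $\xi,\alpha,\beta$ in $\Fil_\n$. Applying $F^{m-1}d$, we get $F^{m-2}d\alpha=0$. By induction, $\alpha=F\alpha'$ with $\alpha'\in\Fil_\n W_m\Omega^q_K$. Hence
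\[
\omega=F(\xi+V\alpha'+dV^2\beta).
\]

(2) Suppose that $\beta=F^{m-1}d\omega$ lies in $\Fil_\n\Omega^{q+1}_K$. As $\beta=F(F^{m-1}dV\omega)$, it is closed and $C\beta=F^{m-1}dVR\omega$. If $m=1$, then $C\beta=0$. If $m\ge2$, then $C\beta=F^{m-2}dR\omega$, and this lies in $\Fil_{\n/p}\Omega^{q+1}_K$ by (1). Induction and Lemma~\ref{lem:gen}(3) then provide $\omega'\in\Fil_\n W_m\Omega^q_K$ such that
\[
C\beta=F^{m-2}dR\omega'=C(F^{m-1}d\omega').
\]
Subtracting $F^{m-1}d\omega'$ from $\beta$, we may assume in all cases that $C\beta=0$. Lemma~\ref{lem:Cartier} now gives $\beta=d\gamma=F^{m-1}d(V^{m-1}\gamma)$ with $\gamma\in\Fil_\n\Omega^q_K$.
\end{proof}

Since $\n/p\le\n$, part (1) shows that the complex $W_m\sF^{q,\bullet}_D$ is well defined. The next corollary is the criterion announced in the introduction. In it, $\Fil_\n$ and $Z_1$ stand for $\Fil_\n W_m\Omega^q_K$ and $Z_1W_m\Omega^q_K$.

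\begin{cor}\label{cor:key}\leavevmode
\begin{enumerate}
\item If $z\in Z_1$ and $(1-C)z\in\Fil_\n$, then $z\in\Fil_\n$.
\item Let $\n'/p\le\n\le\n'$ and $\omega\in\Fil_{\n'}$. Then
\[
\omega\in\Fil_\n+(1-C)Z_1\iff F^{m-1}d\omega\in\Fil_\n\Omega^{q+1}_K .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $\n'\ge\n$ with $z\in\Fil_{\n'}$. By Proposition~\ref{prop:strict}(1), $z=(1-C)z+Cz$ lies in $\Fil_{\max(\n,\n'/p)}$. Repeating this finitely many times, we reach $\Fil_\n$.

(2) Suppose that $\omega=\omega_0+(1-C)z$ with $\omega_0\in\Fil_\n$ and $z\in Z_1$. By (1) we have $z\in\Fil_{\n'}$, so $Cz\in\Fil_\n$. Hence $F^{m-1}d\omega=F^{m-1}d(\omega_0-Cz)$ lies in $\Fil_\n\Omega^{q+1}_K$.

Conversely, suppose that $F^{m-1}d\omega\in\Fil_\n\Omega^{q+1}_K$. By Proposition~\ref{prop:strict}(2), $\omega=\omega_0+z$ with $\omega_0\in\Fil_\n$ and $z\in\Ker(F^{m-1}d)=Z_1$. Again $z\in\Fil_{\n'}$, so $Cz\in\Fil_\n$, and $\omega=(\omega_0+Cz)+(1-C)z$.
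\end{proof}

Note that the condition on the left in (2) says that $\delta\omega\in\delta(\Fil_\n)$.

\section{Comparison with Kato's filtration}\label{sec:Kato}

\subsection{Comparison with the local filtration}

In this subsection $A$ is an $F$-finite Henselian discrete valuation ring, with uniformizer $\pi=x_1$, fraction field $K$ and residue field $\ff$. Let $B$ be the Henselization of $A[T]$ along the ideal $(\pi)$.

\begin{defn}[{\cite[Defn.~2.1]{Kato}}]\label{defn:Kato}
A class $\chi\in H^{q+1}(K)$ lies in $\Fil^{\bk}_nH^{q+1}(K)$ if $\{\chi,1+\pi^{n+1}T\}=0$ in $H^{q+2}(B[1/\pi])$.
\end{defn}

The substitution $T\mapsto\pi T$ extends to $B$, so this filtration is increasing.

Since $(B,\pi B)$ is a Henselian pair, an \'etale $B$-scheme with a point over $B/\pi B$ has a point over $B$. This gives two vanishing statements over $B[1/\pi]$:
\begin{align}
\delta(w\lambda)&=0\quad\text{for }w\in W_m(\pi B),\label{eqn:H1}\\
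\delta(f\,dy\,\lambda)&=0\quad\text{for }f\in B,\ y\in\pi B\quad(\text{in length one}).\label{eqn:H2}
\end{align}
Indeed, the equations $\varphi(z)-z=w$ and $y^{p-1}c^p-c=f$ are \'etale and are solvable modulo $\pi$. So they have solutions $z\in W_m(B)$ and $c\in B$. If $\tilde z\in W_{m+1}(B)$ lifts $z$, the two forms are $(F-R)(\tilde z\lambda)$ and $(F-R)([c]\,d[y]\,\lambda)$, which $\delta$ kills.

\begin{lem}\label{lem:symbol}
Let $N\ge1$, $y=\pi^NT$ and $\omega\in\Fil_NW_m\Omega^q_K$. Then
\[
\delta(\dlog(1+y)\cdot\omega)=-\delta(y\,F^{m-1}d\omega)\quad\text{in }H^{q+2}(B[1/\pi]).
\]
\end{lem}

\begin{proof}
Both sides are additive in $\omega$. By Lemma~\ref{lem:delta}(1), they vanish on exact forms and are unchanged when $(m,\omega)$ is replaced by $(m+1,V\omega)$. By Lemma~\ref{lem:gen}(1), we may thus assume that $\omega=[a]\lambda$ with $a\in K^\times$ and $\pi^Na^{p^{m-1}}\in A$.

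Put $u=1+y$. The Witt components of $[u]-1=\sum_{i<m}V^i[c_i]$ are universal integral polynomials in $y$ without constant term. Reducing the ghost equations $(1+y)^{p^i}-1=\sum_{l\le i}p^lc_l^{p^{i-l}}$ modulo $y^2$ shows that $c_i\equiv y\pmod{y^2}$. Modulo exact forms, we have
\[
\dlog u\cdot[a]\lambda=\sum_{i<m}[a/u]\,dV^i[c_i]\,\lambda\equiv-\sum_{i<m}V^i\bigl[c_i(a/u)^{p^i}\bigr]\dlog(a/u)\,\lambda .
\]
For $i<m-1$, the element $\pi^Na^{p^i}$ has valuation at least $N-N/p>0$. Hence $\delta$ kills the $i$-th term by \eqref{eqn:H1}. For $i=m-1$, the element in brackets is congruent modulo $\pi B$ to $f=ya^{p^{m-1}}\in B$. Using \eqref{eqn:H1} again, together with $\delta V=\delta$, we get
\[
\delta(\dlog u\cdot\omega)=-\delta(f\dlog a\cdot\lambda)+\delta(fu^{-1}dy\,\lambda).
\]
The last term is zero by \eqref{eqn:H2}, and $f\dlog a\cdot\lambda=yF^{m-1}d\omega$.
\end{proof}

\begin{lem}\label{lem:nonzero}
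Let $\rho\in\Fil_0\Omega^s_K=\bigoplus_IAe_I$. Then $\delta(T\rho)=0$ in $H^{s+1}(B[1/\pi])$ if and only if $\rho\in\pi\,\Fil_0\Omega^s_K$.
\end{lem}

\begin{proof}
The ``if'' part follows from \eqref{eqn:H1}. Assume that $\delta(T\rho)=0$. The localization $O$ of $B$ at the prime ideal $\pi B$ is a discrete valuation ring with residue field $\ff(T)$ and $p$-basis $\pi,x_2,\dots,x_\nu,T$. Let $L$ be its fraction field. By Lemma~\ref{lem:delta}(2), $T\rho=(1-C)z$ for some $z\in Z_1\Omega^s_L$. Corollary~\ref{cor:key}(1), applied to $O$, gives $z\in\Fil_0\Omega^s_L$. By Lemma~\ref{lem:Cartier},
\begin{equation}\label{eqn:Trho}
T\rho=\sum_I(b_I^p-b_I)e_I+d\gamma,\qquad b_I\in O,\quad\gamma\in\Fil_0\Omega^{s-1}_L .
\end{equation}
The basis $e_I$ gives an isomorphism of complexes
\[
\Fil_0\Omega^\bullet_L/\pi\,\Fil_0\Omega^\bullet_L\cong\Omega^\bullet_{\ff(T)}\oplus\Omega^{\bullet-1}_{\ff(T)}\dlog\pi .
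\]
Let $\sigma\in\Omega^\bullet_\ff$ be either of the two components of the image of $\rho$. We must show that $\sigma=0$.

By \eqref{eqn:Trho}, $T\sigma$ is the sum of an exact form and of forms $(b^p-b)\lambda$ over $\ff(T)$. Hence $\delta(T\sigma)=0$. Apply Corollary~\ref{cor:key}(2) to the discrete valuation ring $\ff[T^{-1}]_{(T^{-1})}$, with $m=1$, $n=0$ and $n'=1$. It shows that
\[
d(T\sigma)=T(\dlog T\cdot\sigma+d\sigma)
\]
has at most a logarithmic pole at $T=\infty$. Since $\sigma$ is defined over $\ff$, this forces $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $\Fil_n$ for $\Fil_nW_m\Omega^q_K$. By Lemma~\ref{lem:delta}(2), we may identify $H^{q+1}_m(K)$ with the $p^m$-torsion of $H^{q+1}(K)$. Injectivity is then Corollary~\ref{cor:key}(1). It remains to show that
\begin{equation}\label{eqn:local}
\delta(\Fil_n)=H^{q+1}_m(K)\cap\Fil^{\bk}_nH^{q+1}(K).
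\end{equation}
Let $N\ge1$ and $\omega\in\Fil_N$. Then
\begin{equation}\label{eqn:equiv}
\delta\omega\in\Fil^{\bk}_{N-1}H^{q+1}(K)\iff F^{m-1}d\omega\in\Fil_{N-1}\Omega^{q+1}_K\iff\delta\omega\in\delta(\Fil_{N-1}).
\end{equation}
The first equivalence follows from Lemmas~\ref{lem:symbol} and~\ref{lem:nonzero} with $\rho=\pi^NF^{m-1}d\omega$. The second is Corollary~\ref{cor:key}(2).

Taking $N=n+1$ gives the inclusion $\subset$ in \eqref{eqn:local}. Conversely, a class in the right side of \eqref{eqn:local} lies in $\delta(\Fil_N)$ for some $N$. As long as $N>n$, we may replace $N$ by $N-1$ by \eqref{eqn:equiv}.
\end{proof}

\subsection{Comparison with the global filtration}

Let $(X,E,D)$ be as in the introduction, and let $\bar\eta_i$ be a geometric point over $\eta_i$. Consider the \'etale sheaf
\[
\sQ_D=\frac{j_*W_m\Omega^q_U}{\Fil_DW_m\Omega^q_U+(1-C)\,j_*Z_1W_m\Omega^q_U}.
\]

\begin{lem}\label{lem:generic}
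A global section of $\sQ_D$ is zero if its germs at $\bar\eta_1,\dots,\bar\eta_r$ are zero.
\end{lem}

\begin{proof}
If $E$ is empty, then $\sQ_D=0$. Otherwise, choose divisors $D=D_0<D_1<\cdots$ with $D_s=D_{s-1}+E_{i(s)}$, such that each component of $E$ is added infinitely often. Let $\sQ^s$ be the image of $\Fil_{D_s}W_m\Omega^q_U$ in $\sQ_D$. Then $\sQ^0=0$ and $\sQ_D=\bigcup_s\sQ^s$. Since $D_s/p\le D_{s-1}$, we can apply Corollary~\ref{cor:key}(2) on stalks. It shows that $F^{m-1}d$ induces an injection
\[
\sQ^s/\sQ^{s-1}\hookrightarrow\Fil_{D_s}\Omega^{q+1}_U/\Fil_{D_{s-1}}\Omega^{q+1}_U=\Omega^{q+1}_X(\log E)(D_s)|_{E_{i(s)}} .
\]
The target is a vector bundle on the integral scheme $E_{i(s)}$, so a section of it with zero germ at $\bar\eta_{i(s)}$ is zero. Therefore a global section of $\sQ^s$ with zero germs at all $\bar\eta_i$ lies in $\sQ^{s-1}$, and by induction it is zero. As $X$ is quasi-compact, every global section of $\sQ_D$ lies in some $\sQ^s$.
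\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $j$ is affine, Proposition~\ref{prop:classical}(3) gives
\[
Rj_*W_m\Omega^q_{U,\log}\cong\Bigl[j_*Z_1W_m\Omega^q_U\xrightarrow{1-C}j_*W_m\Omega^q_U\Bigr].
\]
The right side contains $W_m\sF^{q,\bullet}_D$ as a subcomplex. By Corollary~\ref{cor:key}(1), the differential of the quotient complex is injective. Its cokernel is $\sQ_D$, so the quotient is quasi-isomorphic to $\sQ_D[-1]$. We obtain an exact sequence
\begin{equation}\label{eqn:les}
0\to\HH^1(X,W_m\sF^{q,\bullet}_D)\to H^{q+1}_m(U)\to H^0(X,\sQ_D),
\end{equation}
in which the first map is restriction to $U$.

Let $K_i^{sh}$ be the fraction field of $\sO^{sh}_{X,\bar\eta_i}$. The stalk of $\sQ_D$ at $\bar\eta_i$ is the quotient of $H^{q+1}_m(K_i^{sh})$ by $\delta(\Fil_{n_i}W_m\Omega^q_{K_i^{sh}})$. For $\chi\in H^{q+1}_m(U)$, the germ of its image in $\sQ_D$ is the class of $\chi|_{K_i^{sh}}$. By \eqref{eqn:les} and Lemma~\ref{lem:generic}, $\chi$ comes from $\HH^1(X,W_m\sF^{q,\bullet}_D)$ if and only if
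\begin{equation}\label{eqn:sh}
\chi|_{K_i^{sh}}\in\delta(\Fil_{n_i}W_m\Omega^q_{K_i^{sh}})\quad\text{for all }i .
\end{equation}

We claim that $K_i^{sh}$ can be replaced by $K_i$ in this condition. The condition over $K_i$ clearly implies \eqref{eqn:sh}. Conversely, assume \eqref{eqn:sh}, and write $\chi|_{K_i}=\delta\omega$ with $\omega\in\Fil_NW_m\Omega^q_{K_i}$ and $N\ge n_i$ minimal. Suppose that $N>n_i$. Corollary~\ref{cor:key}(2) over $K_i^{sh}$ shows that $F^{m-1}d\omega\in\Fil_{N-1}\Omega^{q+1}_{K_i^{sh}}$. The rings $\sO^h_{X,\eta_i}$ and $\sO^{sh}_{X,\bar\eta_i}$ have a common uniformizer and a common $p$-basis. So $F^{m-1}d\omega\in\Fil_{N-1}\Omega^{q+1}_{K_i}$ by Lemma~\ref{lem:gen}(2). Corollary~\ref{cor:key}(2) over $K_i$ now contradicts the minimality of $N$. This proves the claim.

By \eqref{eqn:local}, the condition over $K_i$ says that $\chi|_{K_i}\in\Fil^{\bk}_{n_i}H^{q+1}(K_i)$ for all $i$. This is the definition of $\Fil^{\log}_DH^{q+1}_m(U)$.
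\end{proof}

\end{document}
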